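\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\large\bf ON FREE CONVOLUTION OF $k$-SYMMETRIC MEASURES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small{\bf Abstract.}
A probability measure on $\C$ is {\em $k$-symmetric} if it lives on the rays through the $k$-th roots of
unity and is invariant under rotation by $2\pi/k$.
Arizmendi asked in 2012 whether free additive convolution can be defined for these measures.
We show that it cannot, for any $k\geq 3$, and we determine exactly what is needed to repair it:
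$\mu^{\boxplus t}\boxplus\nu^{\boxplus t}$ exists for all compactly supported $k$-symmetric $\mu$ and $\nu$
if and only if $t\geq k/2$.
We also find the least multiplicative power of the free Poisson law that repairs it, namely $k-2$.

The proof counts the solutions of the subordination equations in a region whose boundary is controlled
by an inequality for cotangents.
}

\section{Introduction}

For a positive integer $k$, the {\em $k$-star} is the set $\{x\in\C\mid x^k\in[0,\infty)\}$.
A probability measure on the $k$-star is {\em $k$-symmetric} if it is invariant under multiplication
by $e^{2\pi i/k}$.
We write $\MM_k$ for the set of $k$-symmetric probability measures with compact support.
A measure $\mu\in\MM_k$ is determined by its image $\rho_\mu$ under $x\mapsto x^k$, and every compactly
supported probability measure on $[0,\infty)$ is such an image.
The simplest example is the {\em polygon} $\eta_r$, the uniform measure on the $k$ solutions of $x^k=r^k$.

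So $\MM_1$ consists of measures on the half-line and $\MM_2$ of symmetric measures on the line.
For general $k$, these measures were studied by Arizmendi [1] as distributions of `$k$-divisible' random variables.
Their combinatorics is that of $k$-divisible non-crossing partitions (cf.\ [2]).
It also governs the free Bessel laws of Banica, Belinschi, Capitaine, and Collins [3] and the
tensorial free convolution of Bonnin [7].

The free cumulants $\kappa_n(\mu)$ of $\mu\in\MM_k$ are computed in the usual way from the moments
$\int x^n\,d\mu$ (cf.\ [10]), and they vanish unless $k$ divides $n$. Put
\[
A_\mu(w):=\sum_{n\geq 1}\kappa_{kn}(\mu)w^n .
\]
Conversely, let $A$ be any real convergent power series with $A(0)=0$. The equation
\begin{equation}\label{mc}
\psi(z)=A\big(z(1+\psi(z))^k\big)
\end{equation}
has a unique solution $\psi(z)=\sum_{n\geq1}m_nz^n$, and this series converges near $0$.
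We call $A$ {\em positive} if the $m_n$ are the moments of a probability measure $\rho$ on $[0,\infty)$.
Then $\rho$ has compact support, and
\begin{equation}\label{psi}
\psi(z)=\int\frac{sz}{1-sz}\,d\rho(s).
\end{equation}
Equation \eqref{mc} is the moment-cumulant relation. So $A$ is positive precisely when $A=A_\mu$ for
some $\mu\in\MM_k$, and in that case $\rho=\rho_\mu$.

We say that the {\em free additive convolution} $\mu\boxplus\nu$ {\em exists} if $A_\mu+A_\nu$ is positive.
Likewise, the power $\mu^{\boxplus t}$ exists if $tA_\mu$ is positive.
For $k\leq 2$ the convolution always exists, by Voiculescu's construction [11]: it is the spectral measure
of a sum of free self-adjoint operators.
For $k\geq3$ one has to add free normal operators, and their sum need not be normal.
Arizmendi proved that nevertheless $\mu^{\boxplus t}$ exists for all $k$ and all $t\geq 1$ [1, Theorem 7.13].
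He posed the existence of $\mu\boxplus\nu$ as an open question [1, Section 7.3].
The following theorem answers it.

\begin{theorem}
Let $k\geq 3$ and $t>0$.
Then $tA_\mu+tA_\nu$ is positive for all $\mu,\nu\in\MM_k$ if and only if $t\geq k/2$.
More precisely:
\begin{itemize}
\item[\rm(i)] $t_1A_{\mu_1}+\cdots+t_mA_{\mu_m}$ is positive for all $m\geq1$, all $\mu_1,\ldots,\mu_m\in\MM_k$,
and all real $t_1,\ldots,t_m\geq k/2$;
\item[\rm(ii)] if $t<k/2$, then $tA_{\eta_1}+tA_{\eta_r}$ is not positive for any $r<1$ sufficiently close to $1$.
\end{itemize}
\end{theorem}

The proof is in Section \ref{proof}.
Note that Voiculescu's case $k=2$, $t=1$ lies exactly on the line $t=k/2$.
In terms of operators the theorem reads as follows.

\begin{corollary}
Let $k\geq3$ and $0<\tau\leq 1$.
In a tracial $C^*$-probability space, let $x,y,p$ be free, where $x$ and $y$ are normal with distributions
in $\MM_k$ and $p$ is a projection of trace $\tau$.
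The moments of $p(x+y)p$ in the compressed space are those of a $k$-symmetric probability measure,
for every choice of $x$ and $y$, if and only if $\tau\leq 2/k$.
\end{corollary}

\begin{proof}
Put $t:=1/\tau$. By the compression formula of Nica and Speicher [9], the free cumulants of $tp(x+y)p$ in the
compressed space are $t\kappa_n(x)+t\kappa_n(y)$. Now apply the theorem.
\end{proof}

We add two complements. The first shows that for $t=1$ the failure is not confined to polygons of almost
equal size.

\begin{proposition}\label{polygon}
Let $k\geq3$, and let $\nu\in\MM_k$ satisfy $0<\int x^k\,d\nu\leq r^k$.
Then $\eta_r\boxplus\nu$ exists if and only if $\nu=\eta_r$.
\end{proposition}

So two polygons of positive radius can be convolved only if they are equal, and $\delta_0$ is the only element of
$\MM_k$ that can be convolved with all others.

The second complement concerns smoothing by free multiplicative convolution $\boxtimes$.
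Let $\varpi$ be the free Poisson law of mean $1$.
Its powers $\varpi^{\boxtimes s}$ are compactly supported probability measures for all real $s\geq0$ (see [3]).
Let $\PP_s$ be the set of $\mu\in\MM_k$ such that $\rho_\mu=\varpi^{\boxtimes s}\boxtimes\sigma$ for some
compactly supported probability measure $\sigma$ on $[0,\infty)$.

\begin{proposition}\label{smooth}
Let $k\geq3$ and $s\geq0$.
Then $\mu\boxplus\nu$ exists for all $\mu,\nu\in\PP_s$ if and only if $s\geq k-2$.
Moreover, $(\PP_{k-2},\boxplus)$ is a semigroup isomorphic to $(\MM_2,\boxplus)$.
\end{proposition}

As to earlier work, Arizmendi gave a partial answer to his question in the setting of free infinite
divisibility [1, Theorem 8.15].
The use of $\varpi$ to pass between different values of $k$, which gives the positive half of
Proposition \ref{smooth}, also goes back to [1].
On the real line, Bercovici and Voiculescu [5] obtained positivity of sufficiently large multiples of a cumulant
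series by perturbing the semicircle law. The threshold in that argument depends on the series, whereas the
one in (i) depends only on $k$.

Bonnin's convolution $\oplus_p$ for tensors of even order $p$ is defined by \eqref{mc} with $k=p/2$, for measures
$\rho$ on all of $\R$.
He observed, by expanding to order two, that it need not preserve positivity [7, Remark 4].
On $[0,\infty)$ there is no obstruction of order two: if the summands have means $a,a'$ and variances $v,v'$,
then the sum has variance $v+v'+2(k-1)aa'\geq0$.
The theorem shows that $\oplus_p$ preserves the compactly supported probability measures on $[0,\infty)$
exactly when $p\leq 4$.

For (i) we use the subordination equations of Voiculescu [12] and Biane [6].
On the real line, Belinschi and Bercovici [4] solve them by iterating a self-map of the upper half-plane.
For $k\geq3$ this iteration need not stay in a sector between two rays of the $k$-star.
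We count solutions instead, in a region defined by a joint condition on the arguments of the unknowns.

We do not characterize all pairs $\mu,\nu$ for which $\mu\boxplus\nu$ exists.
Nor do we know whether $\PP_{k-2}$ is a maximal subset of $\MM_k$ closed under $\boxplus$.

Sections \ref{cot} and \ref{sub} contain the lemmas for (i), and Section \ref{fold} the lemma for (ii).
The two propositions are proved in Section \ref{last}.
From now on $k\geq3$ and $n:=k-1$.

\section{A cotangent lemma}\label{cot}

For $0<\theta<\pi/n$ define
\[
b(\theta):=\cot\theta+\cot n\theta .
\]
This function decreases strictly from $+\infty$ to $-\infty$, and $b(\pi/k)=0$.
The next lemma is the source of the constant $k/2$ in (i).

\begin{lemma}\label{lcot}
If $b(\theta)=-b(\theta')=B>0$, then $\cot\theta-\cot\theta'\geq 2B/k$.
\end{lemma}

\begin{proof}
We regard $d:=\cot n\theta$ and $b=c+d$ as functions of $c:=\cot\theta$.
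Put $c_j:=\cot(j\pi/n)$ for $j=1,\ldots,n-1$, so that $c$ ranges over $(c_1,\infty)$.
The identity $n\cot n\theta=\sum_{j=0}^{n-1}\cot(\theta-j\pi/n)$ gives
\begin{equation}\label{pf}
d=\frac cn-\frac1n\sum_{j=1}^{n-1}\frac{1+c_j^2}{c-c_j}.
\end{equation}
Let $c_*:=\cot(\pi/k)$ and $\delta:=c_*-c_1>0$.
For $x>-1$, let $g(x)$ be the value of $b/(k\delta)$ at $c=c_*+\delta x$.

We have $d'=n(1+d^2)/(1+c^2)$.
At $c=c_*$ we have $d=-c_*$, hence $d'=n$ and $d''=-nk\sin(2\pi/k)$.
Therefore $g(x)=x-qx^2+O(x^3)$, where
\[
q=\frac{n\delta}{2}\sin\frac{2\pi}k=\frac{n\cos(\pi/k)\sin(\pi/(nk))}{\sin(\pi/n)}.
\]
If $k=3$, then $q=\frac12$.
If $k\geq4$, then $\sin(\pi/n)\leq k\sin(\pi/(nk))$ gives $q\geq\frac34\cos\frac\pi4>\frac12$.
So $q\geq\frac12$ in all cases.

By \eqref{pf},
\[
\frac{g(x)}x=\frac1n+\sum_{j=1}^{n-1}\frac{\gamma_j}{x+x_j},
\qquad\text{with }\gamma_j>0\text{ and }x_j:=\frac{c_*-c_j}{\delta}\geq1 .
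\]
Since $(1+x)/(x+x_j)=1-(x_j-1)/(x+x_j)$, the function $(1+x)g(x)/x$ is concave on $(-1,\infty)$.
So it lies below its tangent $1+(1-q)x$ at $0$. This means that
\begin{equation}\label{tangent}
\frac{g(x)}x\leq 1-\frac{qx}{1+x}\qquad\text{for }x>-1.
\end{equation}

Now write $\cot\theta=c_*+\delta X$ and $\cot\theta'=c_*-\delta Y$, with $X>0$ and $0<Y<1$.
Put $\beta:=B/(k\delta)=g(X)=-g(-Y)$. We must show that $X+Y\geq2\beta$. By \eqref{tangent},
\[
\beta\leq X-\frac{qX^2}{1+X}
\qquad\text{and}\qquad
\beta\leq Y+\frac{qY^2}{1-Y}.
\]
If $Y\leq X/(1+X)$, then $Y^2/(1-Y)\leq X^2/(1+X)$, and it suffices to add these two inequalities.
If $Y>X/(1+X)$, then $X+Y>2X-X^2/(1+X)\geq2\beta$, by the first inequality and $q\geq\frac12$.
\end{proof}

\section{The subordination equations}\label{sub}

Let $\C^+$ be the open upper half-plane, and put
\[
T:=\{\omega\in\C^+\mid \arg\omega<\pi/n\},\qquad L:=\{\omega\in\C^+\mid\arg\omega=\pi/k\}.
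\]
As $k\geq3$, we have $\pi/n<2\pi/k$. So the closure of $T$ meets the $k$-star only in $[0,\infty)$.
For $\mu\in\MM_k$ and $\omega$ outside the $k$-star, define
\[
F_\mu(\omega):=\Big(\int\frac{d\mu(x)}{\omega-x}\Big)^{-1}
=\Big(\int\frac{\omega^{n}\,d\rho_\mu(s)}{\omega^k-s}\Big)^{-1},
\qquad h_\mu(\omega):=F_\mu(\omega)-\omega .
\]

\begin{lemma}\label{lh}
The function $h_\mu$ extends holomorphically to the complement of a compact subset of the $k$-star,
and it vanishes at $\infty$. Moreover:
\begin{itemize}
\item[\rm(a)] $\Im h_\mu\geq0$ on $T$, and $h_\mu(L)\subseteq L\cup\{0\}$;
\item[\rm(b)] if $\mu,\nu\in\MM_k$ and $\omega,\omega'\in T$ satisfy $F_\mu(\omega)=F_\nu(\omega')=:F$ and
$b(\arg\omega)=-b(\arg\omega')>0$, then
\[
\Im h_\mu(\omega)+\Im h_\nu(\omega')\geq\frac2k\Im F .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $a$ be the mean of $\rho_\mu$. By the Nevanlinna representation,
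\[
K(y):=y-\Big(\int\frac{d\rho_\mu(s)}{y-s}\Big)^{-1}=a+\int\frac{d\tau(s)}{y-s}
\]
for some finite positive measure $\tau$ on the convex hull of the support of $\rho_\mu$.
For $y<0$ we have $K(y)\geq0$. Letting $y\uparrow0$ gives $\int s^{-1}d\tau\leq a$.
Hence $K(y)=y\int(y-s)^{-1}d\lambda(s)$, where $\lambda$ is the sum of $s^{-1}d\tau(s)$ and an atom at $0$ of mass
$a-\int s^{-1}d\tau$. So
\[
h_\mu(\omega)=-\omega^{-n}K(\omega^k)=\int\frac{\omega\,d\lambda(s)}{s-\omega^k}
=\int\frac{s\omega-|\omega|^2\overline\omega^{\,n}}{|s-\omega^k|^2}\,d\lambda(s).
\]
This proves the first assertion. With $\theta:=\arg\omega$, it also shows that
\begin{equation}\label{cone}
h_\mu(\omega)=Pe^{i\theta}-Qe^{-in\theta}\qquad\text{for some }P,Q\geq0 .
\end{equation}
If $\omega\in T$, then $e^{i\theta}$ and $-e^{-in\theta}$ both lie in $\C^+$. If $\omega\in L$, they coincide.
This gives (a).

For (b), put $y:=Q\sin n\theta$, so that $y\leq\Im h_\mu(\omega)$. By \eqref{cone},
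\[
F=(\Im F-y)(\cot\theta+i)+y(-\cot n\theta+i).
\]
Taking real parts, we get $y\,b(\theta)=\cot\theta\,\Im F-\Re F$.
In the same way, with $\theta':=\arg\omega'$, we have $y'\,b(\theta')=\cot\theta'\,\Im F-\Re F$ for some
$y'\leq\Im h_\nu(\omega')$.
Subtracting, and using $b(\theta')=-b(\theta)$, we obtain
\[
(y+y')\,b(\theta)=(\cot\theta-\cot\theta')\Im F .
\]
Since $\Im F>0$ by (a), Lemma \ref{lcot} gives (b).
\end{proof}

Now fix $\mu_1,\ldots,\mu_m\in\MM_k$ and $t_1,\ldots,t_m\geq k/2$, and write $F_j:=F_{\mu_j}$ and $h_j:=h_{\mu_j}$.
For $\zeta\in\C^+$, a {\em solution for $\zeta$} is a point $\omega=(\omega_1,\ldots,\omega_m)\in T^m$ such that
\begin{equation}\label{subeq}
F_1(\omega_1)=\cdots=F_m(\omega_m)=\zeta+\sum_{j=1}^m t_jh_j(\omega_j).
\end{equation}
We call the number in \eqref{subeq} the {\em value} of the solution. We look for solutions in the open set
\[
D:=\{\omega\in T^m\mid \min_j b(\arg\omega_j)+\max_j b(\arg\omega_j)>0\}.
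\]
They can leave $D$ in only one way.

\begin{lemma}\label{lcompact}
Let $\zeta^{(1)},\zeta^{(2)},\ldots\in\C^+$ converge to $\zeta\in\C^+$, and let $\omega^{(r)}\in D$ be a solution
for $\zeta^{(r)}$.
Then some subsequence of the $\omega^{(r)}$ converges to a solution $\omega$ for $\zeta$.
If $\omega\notin D$, then both $\zeta$ and the value of $\omega$ belong to $L$.
\end{lemma}

\begin{proof}
The equations \eqref{subeq} can be written as
\begin{equation}\label{fix}
\omega_j=\zeta+(t_j-1)h_j(\omega_j)+\sum_{l\neq j}t_lh_l(\omega_l)\qquad(j=1,\ldots,m).
\end{equation}
By Lemma \ref{lh}(a), it follows that $\Im\omega^{(r)}_j\geq\Im\zeta^{(r)}\geq\varepsilon$ for some fixed
$\varepsilon>0$.
Each $h_j$ is bounded on the part of $T$ with imaginary part at least $\varepsilon$.
So, by \eqref{fix}, the $\omega^{(r)}$ are bounded, and hence the arguments $\theta^{(r)}_j$ of their coordinates stay
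away from $0$.
Then $\max_jb(\theta_j^{(r)})$ is bounded from above. By the definition of $D$, $\min_jb(\theta_j^{(r)})$ is
bounded from below, so the $\theta^{(r)}_j$ also stay away from $\pi/n$.
Hence a subsequence converges to some $\omega\in T^m$, which is a solution for $\zeta$. Let $F$ be its value.

Suppose that $\omega\notin D$. Then $\min_jb(\arg\omega_j)+\max_jb(\arg\omega_j)=0$.
If the maximum is positive, then Lemma \ref{lh}(b) applies to an index attaining the maximum and an index
attaining the minimum. Together with Lemma \ref{lh}(a) and $t_j\geq k/2$, this gives
\[
\Im\zeta=\Im F-\sum_jt_j\Im h_j(\omega_j)\leq\Im F-\frac k2\cdot\frac2k\Im F=0,
\]
a contradiction.
So all $\omega_j$ lie on $L$. By Lemma \ref{lh}(a), $F$ and $\zeta$ are then real multiples of $e^{i\pi/k}$.
As both lie in $\C^+$, they lie on $L$.
\end{proof}

\section{A folding lemma}\label{fold}

The examples for (ii) come from a cumulant series whose inverse turns back before it reaches $-\frac12$.

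\begin{lemma}\label{lfold}
Let $-\frac12<v_0<0$, and let $W$ be real-analytic on an open interval containing $[v_0,0]$.
Suppose that $W(0)=0$, that $W'>0$ on $(v_0,0]$, and that $W'(v_0)=0<W''(v_0)$.
Let $A$ be the power series inverse to $W$ at $0$.
Then $A(w)+A(aw)$ is not positive for any $a<1$ sufficiently close to $1$.
\end{lemma}

\begin{proof}
Choose $v_1\in(-\frac12,v_0)$ such that $W$ is real-analytic on $[v_1,0]$, $W'<0$ on $[v_1,v_0)$, and $W(v_1)<0$.
Extend $A$ to $[W(v_0),0]$ as the inverse of the restriction of $W$ to $[v_0,0]$.
This extension is continuous, and it is real-analytic except at $W(v_0)$.
For $0<a\leq1$ and $v\in[v_1,0]$ put
\[
u_a(v):=v+A(aW(v)),\qquad z_a(v):=\frac{W(v)}{(1+u_a(v))^k}.
\]
Then $u_a(v)\geq v_1+v_0>-1$ and $z_a(v)\leq0$. If $a<1$, both functions are real-analytic on $[v_1,0]$.

Suppose that $A(w)+A(aw)$ is positive for a sequence of values $a<1$ tending to $1$.
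Let $\rho_a$ and $\psi_a$ be the corresponding measure and function \eqref{psi}. By \eqref{mc},
\begin{equation}\label{branch}
\psi_a(z_a(v))=u_a(v)
\end{equation}
for $v$ near $0$. As $\psi_a$ is real-analytic on $(-\infty,0]$, \eqref{branch} holds for all $v\in[v_1,0]$.

Each moment of $\rho_a$ is a polynomial in $a$, and the limits as $a\to1$ are the numbers $m_j$ belonging to the
series $2A$. These grow at most exponentially.
So $2A$ is positive, and $\rho_a$ converges weakly to its measure $\rho$.
Hence $\psi_a$ converges to the corresponding $\psi$, locally uniformly on $(-\infty,0]$.

Put $v_2:=A(W(v_1))\in(v_0,0)$ and $\bar v:=\frac12(v_1+v_2)$.
Letting $a\to1$ in \eqref{branch} at $v=v_1$ gives
\[
\psi\Big(\frac{W(v_1)}{(1+2\bar v)^k}\Big)=2\bar v .
\]
On the other hand, \eqref{mc} for $2A$ gives $\psi\big(W(v)/(1+2v)^k\big)=2v$ for $v$ near $0$, hence for all
$v\in[v_1,0]$, and in particular for $v=\bar v$.
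Since $\rho$ has mean $2A'(0)>0$, the function $\psi$ is strictly increasing on $(-\infty,0]$.
So $W(\bar v)=W(v_1)$.
This is impossible, because $W<W(v_1)$ on $(v_1,v_2)$.
\end{proof}

\section{Proof of the Theorem}\label{proof}

We begin with (ii). For $\eta_1$ we have $\psi(z)=z/(1-z)$.
So by \eqref{mc}, $A_{\eta_1}$ is the inverse of $v(1+v)^n$, and $A:=tA_{\eta_1}$ is the inverse of
\[
W(v)=\frac vt\Big(1+\frac vt\Big)^n .
\]
If $t<k/2$, then $W$ satisfies the conditions of Lemma \ref{lfold} with $v_0=-t/k$.
Since $A_{\eta_r}(w)=A_{\eta_1}(r^kw)$, this proves (ii).

For (i) we use the notation of Section \ref{sub}. The ray $L$ cuts $\C^+$ into two sectors,
\[
S:=\{\zeta\in\C^+\mid\arg\zeta<\pi/k\},\qquad S':=\{\zeta\in\C^+\mid\arg\zeta>\pi/k\}.
\]
We first show:
\begin{equation}\label{count}
\parbox{0.82\textwidth}{for $\zeta\in S$ there is exactly one solution in $D$, and it depends holomorphically
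on $\zeta$; for $\zeta\in S'$ there is no solution in $D$.}
\end{equation}
Let $\zeta\in S\cup S'$.
By Lemma \ref{lcompact}, the solutions for $\zeta$ in $D$ form a compact analytic subset of $\C^m$, hence a finite set.
Let $N(\zeta)$ be their number, counted with multiplicity as zeros of the $m$ equations \eqref{fix}.
Recall that the multiplicity of an isolated zero is a positive integer, and that it equals $1$ exactly when the
Jacobian is invertible. By Rouch\'e's theorem in several variables, the total multiplicity near such a zero is
unchanged by a small perturbation (see [8]).
By Lemma \ref{lcompact}, for $\zeta'$ near $\zeta$, every solution for $\zeta'$ in $D$ is near a solution for $\zeta$
in $D$.
So $N$ is locally constant, and hence constant on each of $S$ and $S'$.

To compute $N$, let $\zeta\to\infty$ along a ray in $\C^+$.
Every solution has $|\omega_j|\geq\Im\zeta$, and $h_j$ and $h_j'$ vanish at $\infty$.
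So, for large $\zeta$, all solutions lie in the closed polydisc of radius $1$ about $(\zeta,\ldots,\zeta)$, and the
right-hand side of \eqref{fix} is a contraction of this polydisc.
If $\arg\zeta=\pi/(2k)$, the polydisc is contained in $D$, so $N=1$.
If $\arg\zeta=3\pi/4$, it is disjoint from $T^m$, so $N=0$.
With the implicit function theorem, this proves \eqref{count}.

For $\zeta\in S$, let $\omega(\zeta)$ be the solution in $D$ and let $F(\zeta)$ be its value.
Then $F:S\to\C^+$ is holomorphic. Next:
\begin{equation}\label{edge}
\arg F(\zeta)\to\pi/k\quad\text{if $\zeta\in S$ tends to a point $\zeta^0\in L$.}
\end{equation}
By Lemma \ref{lcompact}, it suffices to exclude that $\omega(\zeta^{(r)})\to\omega^0\in D$ for some sequence
$\zeta^{(r)}\to\zeta^0$ in $S$. Suppose that this happens, and let $F^0$ be the value of $\omega^0$.
Since $F_j$ is not constant, there is a local coordinate $\xi_j$ centred at $\omega_j^0$ in which
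$F_j=F^0+\xi_j^{e_j}$ for some $e_j\geq1$. Put $e:=e_1\cdots e_m$.
Near $\omega^0$, the set where $F_1(\omega_1)=\cdots=F_m(\omega_m)$ is the union of the finitely many curves
\[
\xi_j=\varepsilon_j\xi^{e/e_j}\quad(j=1,\ldots,m),\qquad\text{where }\varepsilon_j^{e_j}=1,
\]
with a small parameter $\xi\in\C$. One of these curves contains infinitely many of the points $\omega(\zeta^{(r)})$.
On that curve, $F_1(\omega_1)-\sum_jt_jh_j(\omega_j)$ is a nonconstant holomorphic function of $\xi$, equal to $\zeta^0$
at $\xi=0$.
By the open mapping theorem it takes values in $S'$ for arbitrarily small $\xi$.
So some point of $S'$ has a solution in $D$, contrary to \eqref{count}. This proves \eqref{edge}.

Now consider the bounded harmonic functions
\[
\varphi(\zeta):=\arg F(\zeta)-\arg\zeta\qquad\text{and}\qquad\pi-k\arg\zeta-\varphi(\zeta)
\]
on $S$. By \eqref{edge}, both tend to $0$ at each point of $L$.
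As $0<\arg F<\pi$, both have nonnegative lower limit at each point of $(0,\infty)$.
The only other boundary points of $S$ are $0$ and $\infty$.
So the extended minimum principle gives
\begin{equation}\label{angles}
0\leq\varphi(\zeta)\leq\pi-k\arg\zeta\qquad\text{for }\zeta\in S.
\end{equation}
The substitution $z=\zeta^{-k}$ maps $S$ conformally onto the lower half-plane. Define there $M(z):=\zeta/F(\zeta)$.
By \eqref{angles},
\begin{equation}\label{pick}
\Im M(z)\leq0\quad\text{and}\quad\Im\big(zM(z)\big)\leq0\qquad\text{if }\Im z<0 .
\end{equation}

It remains to identify $M$. Let $A:=\sum_jt_jA_{\mu_j}$, and let $\psi$ be given by \eqref{mc}.
Take $\zeta$ large, with $\arg\zeta=\pi/(2k)$, so that $F=F(\zeta)$ and the $\omega_j$ are large as well.
Equation \eqref{mc} for $\mu_j$, at the point $\omega_j^{-k}$, says that $\omega_j/F-1=A_{\mu_j}(F^{-k})$.
So $h_j(\omega_j)=-FA_{\mu_j}(F^{-k})$, and \eqref{subeq} becomes $\zeta/F-1=A(F^{-k})$.
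This is $M-1=A(zM^k)$, with $M-1$ small. Hence $M$ is a holomorphic continuation of $1+\psi$.

As $\psi$ has real coefficients, it also continues to $\C^+$, by reflection.
By \eqref{pick}, both $z(1+\psi(z))$ and $\psi(z)$ have nonnegative imaginary part on $\C^+$.
They are real-analytic near $0$ and vanish at $0$. So by Nevanlinna's theorem,
\[
z(1+\psi(z))=\int\frac{z\,d\rho(s)}{1-sz}\qquad\text{and}\qquad\psi(z)=\int\frac{z\,d\sigma(s)}{1-sz}
\]
for finite positive measures $\rho$ and $\sigma$ on $\R$ with compact support.
Comparing coefficients shows that $\rho$ is a probability measure satisfying \eqref{psi}, and that
$s\,d\rho(s)=d\sigma(s)$.
So $\rho$ is carried by $[0,\infty)$, and $A$ is positive. \qed

\section{Polygons and free Poisson factors}\label{last}

\begin{proof}[Proof of Proposition \ref{polygon}]
The measure $\eta_r\boxplus\eta_r$ exists by Arizmendi's theorem on powers.
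For the converse we may assume that $r=1$.
Let $\sigma:=\rho_\nu$, with mean $a\in(0,1]$, and suppose that $\sigma\neq\delta_1$.
Suppose also that $A_{\eta_1}+A_\nu$ is positive, with measure $\rho$ and function $\psi$. We will show that
\begin{equation}\label{means}
\int s^{-1}\,d\rho(s)=1\qquad\text{and}\qquad\int\log s\,d\rho(s)=0 .
\end{equation}
Since $s^{-1}-1+\log s>0$ for $s\neq1$, this forces $\rho=\delta_1$. That is a contradiction, as $\rho$ has mean $1+a$.

For $p\geq0$ put
\[
y(p):=\int\frac{sp}{1+sp}\,d\sigma(s),\qquad V(p):=p(1-y(p))^k .
\]
By \eqref{mc}, $A_\nu(-V(p))=-y(p)$ for small $p$.
Let $I$ be the interval on which $y(p)<1/k$.
Jensen's inequality gives $py'\leq y(1-y)$, so $V'\geq(1-y)^k(1-ky)>0$ on $I$.
It also gives $y\leq ap/(1+ap)\leq p/(1+p)$. For $p>0$ one of these two inequalities is strict, as
$\sigma\neq\delta_1$. Hence
\[
V(p)>f(y(p))\quad\text{for }p>0,\qquad\text{where }f(x):=x(1-x)^n .
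\]
The function $f$ increases on $[0,1/k]$, and its maximum on $[0,1]$ is $f(1/k)$.
If $I$ is bounded, then $V>f(1/k)$ at its right end. If $I$ is unbounded, then $V(p)\to\infty$.
So for each $x\in[0,1)$ there is a unique $p\in I$ with $V(p)=f(x)$.
We now regard $p$ and $y=y(p)$ as real-analytic functions of $x$. They satisfy $y<1/k$ and $f(y)\leq f(x)$.

We have $x+y<1$. For otherwise $1-x\leq y<1/k$, so that $f(1-x)\leq f(y)\leq f(x)$. As $n\geq2$, this gives
$x\leq\frac12$, contradicting $1-x<1/k$.
So we can define
\[
R:=\frac{f(x)}{(1-x-y)^k}.
\]
By \eqref{mc}, $\psi(-R)=-(x+y)$ for small $x$, and hence for all $x\in[0,1)$.

Let $x\uparrow1$. Then $p\to0$ and $y=O((1-x)^n)=o(1-x)$. So $R\to\infty$, and
\[
\int\frac{d\rho(s)}{s+R^{-1}}=R(1-x-y)\to1 .
\]
By monotone convergence, this gives the first equality in \eqref{means}.

For the second we use the identity
\[
\int\log(1+sR)\,d\rho(s)=\int\log(1+sp)\,d\sigma(s)+\log\frac{(1-x)^n(1-y)^k}{(1-x-y)^k}.
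\]
Both sides vanish at $x=0$. The two integrals have differentials $(x+y)\,d\log R$ and $y\,d\log p$, and the
differentials of the two sides agree because $R(1-x-y)^k=p(1-y)^k=x(1-x)^n$.
Subtracting $\log R$, we obtain
\[
\int\log(s+R^{-1})\,d\rho(s)=\int\log(1+sp)\,d\sigma(s)+k\log(1-y)-\log x .
\]
The right-hand side tends to $0$ as $x\uparrow1$. This proves \eqref{means}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
For a compactly supported probability measure $\rho\neq\delta_0$ on $[0,\infty)$, the $S$-transform $S_\rho$ is
defined by writing the inverse of the function \eqref{psi} as $vS_\rho(v)/(1+v)$.
It is multiplicative for $\boxtimes$ (cf.\ [10]), and the $S$-transform of $\varpi^{\boxtimes s}$ is $(1+v)^{-s}$.
So if $\rho_\mu=\varpi^{\boxtimes s}\boxtimes\sigma$ with $\sigma\neq\delta_0$, then by \eqref{mc}, $A_\mu$ is the
inverse of
\begin{equation}\label{inverse}
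W(v)=v(1+v)^{k-1-s}S_\sigma(v).
\end{equation}

For $s=k-2$ this is $v(1+v)S_\sigma(v)$.
By \eqref{mc} with $k$ replaced by $2$, the latter function is also the inverse of $A_{\tilde\mu}$, where
$\tilde\mu\in\MM_2$ is the symmetric measure whose image under $x\mapsto x^2$ is $\sigma$.
So $\mu\mapsto\tilde\mu$, with $\delta_0\mapsto\delta_0$, is a bijection $\PP_{k-2}\to\MM_2$ satisfying
$A_\mu=A_{\tilde\mu}$.
As $\MM_2$ is closed under $\boxplus$, so is $\PP_{k-2}$, and the bijection is an isomorphism.
For $s\geq k-2$ we have $\PP_s\subseteq\PP_{k-2}$.

If $s<k-2$, take $\sigma=\delta_1$. Then the function \eqref{inverse} satisfies the conditions of Lemma \ref{lfold},
with $v_0=-1/(k-s)$.
Replacing $\delta_1$ by $\delta_a$ gives a measure $\nu\in\PP_s$ with $A_\nu(w)=A_\mu(aw)$.
So $\mu\boxplus\nu$ does not exist when $a<1$ is sufficiently close to $1$.
\end{proof}

\section*{References}
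{\small
\begin{itemize}
\item[{[1]}] O. Arizmendi, $k$-divisible random variables in free probability,
{\em Advances in Applied Mathematics} 93 (2018) 1--68. Numbering as in arXiv:1203.4780.

\item[{[2]}] O. Arizmendi, C. Vargas, Products of free random variables and $k$-divisible partitions,
arXiv:1201.5825, 2012.

\item[{[3]}] T. Banica, S.T. Belinschi, M. Capitaine, B. Collins, Free Bessel laws,
{\em Canadian Journal of Mathematics} 63 (2011) 3--37.

\item[{[4]}] S.T. Belinschi, H. Bercovici, A new approach to subordination results in free probability,
{\em Journal d'Analyse Math\'ematique} 101 (2007) 357--365.

\item[{[5]}] H. Bercovici, D. Voiculescu, Superconvergence to the central limit and failure of the Cram\'er theorem
for free random variables, {\em Probability Theory and Related Fields} 103 (1995) 215--222.

\item[{[6]}] P. Biane, Processes with free increments,
{\em Mathematische Zeitschrift} 227 (1998) 143--174.

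\item[{[7]}] R. Bonnin, Tensorial free convolution, semicircular, free Poisson and $R$-transform in high order,
arXiv:2412.02572.

\item[{[8]}] E.M. Chirka, {\em Complex Analytic Sets}, Kluwer, Dordrecht, 1989.

\item[{[9]}] A. Nica, R. Speicher, On the multiplication of free $N$-tuples of noncommutative random variables,
{\em American Journal of Mathematics} 118 (1996) 799--837.

\item[{[10]}] A. Nica, R. Speicher, {\em Lectures on the Combinatorics of Free Probability},
Cambridge University Press, Cambridge, 2006.

\item[{[11]}] D. Voiculescu, Addition of certain non-commuting random variables,
{\em Journal of Functional Analysis} 66 (1986) 323--346.

\item[{[12]}] D. Voiculescu, The analogues of entropy and of Fisher's information measure in free probability
theory, I, {\em Communications in Mathematical Physics} 155 (1993) 71--92.
\end{itemize}
}

\end{document}
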